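\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{exmp}{Example}
\newtheorem*{ques}{Question}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Local Leopoldt Problem is \MakeLowercase{co}NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be one of the standard totally ramified Kummer or
Artin--Schreier extensions of degree $p^m$, with ramification numbers
congruent to $b$ mod $p^m$. For $m\leq 2$ the valuation ring of $L$ is
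known to be free over its associated order exactly when $b\mid p^m-1$.
We show that for general $m$ it is coNP-complete, under zero-error
randomized reductions, to decide freeness. We also show that for each
$m$, and for $b<p$, freeness is equivalent to a finite list of
divisibility conditions independent of $p$, and that for infinitely
many $m$ every such list has at least $\exp(cm^{2/3})$ members.
\end{abstract}

\maketitle

\section{Introduction}

In a finite Galois extension $L/K$ with group $G$, the field $L$ is
free of rank one over $K[G]$. For wildly ramified extensions of local
fields, the integral form of this statement is the local Leopoldt
problem: is the valuation ring $\fO_L$, or more generally an ideal
$I=\fP_L^h$, free over its associated order
$$\fA(I)=\{\xi\in K[G]:\xi I\subseteq I\}\,?$$
If it is, we simply call $I$ {\em free}. The valuation criterion of
Byott and Elder \cite{BE07}, extended in \cite{dSFT12}, reads off from
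the ramification numbers a natural candidate for a generator. One would
like a rule that says for which ramification numbers the candidate
succeeds. We will show that no simple rule can be expected, even for
the best understood extensions.

Let $p$ be prime, let $n=p^m>1$, and let $0<b<n$ with $p\nmid b$.
Throughout, $L=K(\vartheta)$ is either one of the extensions
\begin{align}
K&=\bQ_p(\zeta_n),\quad \pi=1-\zeta_n, &(1+\vartheta)^n&=1+\pi^{n-b},
\label{kum}\\
K&=\bF_n((\pi)), &\vartheta^n-\vartheta&=\pi^{-b}. \label{as}
\end{align}
The first is cyclic and the second elementary abelian. Both are totally
ramified of degree $n$, and their lower ramification numbers are
congruent to $b$ mod $n$.

\begin{thm}\label{main}
The problem of deciding whether $\fO_L$ is free, given the binary
expansions of $p$, $n$ and $b$, is {\rm coNP}-complete under zero-error
randomized reductions. It remains so when $b<p$. In particular, unless
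${\rm NP}={\rm coNP}$, freeness has no certificates that can be checked
in time polynomial in $\log n$.
\end{thm}

Here a zero-error randomized reduction is a many-one reduction that
runs in expected polynomial time and whose output is always correct.

Our second result involves no complexity theory. Call a list
$F_1,\ldots,F_t$ of finite subsets of $\bZ[X]$ a {\em divisibility
criterion} for $m$ if, for all primes $p$ and all $b<p$,
$$\fO_L\mbox{ is free}\iff\mbox{there is an $i$ such that }
b\mid f(p)\mbox{ for all }f\in F_i.$$

\begin{thm}\label{lists}
Every $m\geq1$ has a divisibility criterion. On the other hand, there
is a constant $c>0$ such that, for infinitely many $m$, every
divisibility criterion for $m$ has $t\geq\exp(cm^{2/3})$.
\end{thm}

If we allow all ideals, then the prime can be fixed and no randomness
is needed.

\begin{thm}\label{ideals}
For each fixed prime $p$, the problem of deciding whether $\fP_L^h$ is
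free, given the binary expansions of $n$, $b$ and $h$, is
{\rm coNP}-complete under deterministic many-one reductions.
\end{thm}

These results should be compared with what is known in low degree; see
\cite{Tho10} for a survey. For $m=1$, the ring $\fO_L$ is free if and
only if $b\mid p-1$. This is the theorem of Bertrandias and Ferton
\cite{BF72}, and \cite{dST07} treats characteristic $p$. Ferton
\cite{Fer73} described the free ideals by the continued fraction of
$b/p$. For general $m$, Miyata \cite{Miy98} reduced the freeness of
$\fO_L$ in Kummer extensions such as \eqref{kum} to a numerical
condition. Byott \cite{Byo08} reformulated it, and deduced that $\fO_L$
is free if $b\mid p^d-1$ for some $d\leq m$, and that for $m=2$ it is
free only if $b\mid p^2-1$. The same condition governs extensions with
a Galois scaffold of high precision \cite{BE14,BCE18}, and Bondarko
\cite{Bon02} has related results for semistable extensions. The
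condition quantifies over exponentially many pairs of digit strings.
Theorems \ref{main} and \ref{ideals} say that this search cannot be
eliminated, as it was for $m\leq2$, unless ${\rm NP}={\rm coNP}$. They
concern time polynomial in $\log n$, the size of the defining equation.
In time polynomial in $n$ the search can just be carried out.

The proof of Theorem \ref{main} passes through a problem about lattices
that are stable under a cyclic shift. Shortest and closest vector
problems for cyclic and ideal lattices have recently been proved
NP-hard \cite{LFP26,Mar26,Wan26}. We do not use those results, since we
need a one-sided box and a lattice with cyclic quotient. The idea of
letting a randomized reduction supply a prime goes back to Adleman and
Manders \cite{AM77}. Our use of a varying prime is essential to the
proof, and we leave open the following

\begin{ques}
Does Theorem \ref{main} hold with $p$ fixed?
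\end{ques}

\section{Preliminary Results}

Write $v_K$, $v_L$ for the normalized valuations. In case \eqref{kum}
we have $v_K(p)=n(1-1/p)$. If $0<i<n$, then $v_K\binom ni$ equals
$v_K(p)$ when $n/p$ divides $i$, and is at least $2v_K(p)\geq n$
otherwise. So it exceeds $(n-b)(1-i/n)$, and the Newton polygon shows
that $L/K$ is totally ramified of degree $n$ with $v_L(\vartheta)=n-b$.
In case \eqref{as} the same holds with $v_L(\vartheta)=-b$. As
$p\nmid v_L(\vartheta)$, the ramification number of $\sigma\neq1$ is
$v_L(\sigma\vartheta-\vartheta)-v_L(\vartheta)\equiv b\bmod n$.

For integers $s,s'\geq0$, write $s\perp s'$ if there is no carry when
they are added in base $p$. For $j\in\bZ$, define $s_j$ by
$0\leq s_j<n$ and $bs_j\equiv-j\bmod n$. The first lemma is a form of
the numerical condition of \cite{Miy98,Byo08,BCE18}. We include a short
proof that covers both families and all $p$.

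\begin{lem}\label{digits}
Let $0\leq a<n$. Then $\fP_L^{b-a}$ fails to be free if and only if
there are integers $1\leq j,k\leq a$ with $j+k>a$ and $s_j\perp s_k$.
\end{lem}

\begin{proof}
For $0\leq s<n$, let $D_s$ be the $K$-linear map with
$D_s\vartheta^u=\binom us\vartheta^{u-s}$ for $0\leq u<n$. In case
\eqref{kum} put $\Theta_s=(1+\vartheta)^sD_s$. It multiplies
$(1+\vartheta)^i$ by $\binom is$ for $0\leq i<n$, so it lies in $K[G]$
and is integral over $\fO_K$. In case \eqref{as} put $\Theta_s=D_s$.
The elements of $G$ are the sums $\sum_sc^sD_s$ with $c\in\bF_n$, so
$\Theta_s\in K[G]$ by Vandermonde. In this case $\Theta_s$ is nilpotent
for $s>0$.

Let $I=\fP_L^{b-a}$ and $\fA=\fA(I)$. Choose
$\alpha=\pi^e\vartheta^{n-1}$ with $v_L(\alpha)=b$. Since
$p\nmid\binom{n-1}s$, we have
$v_L(\Theta_s\alpha)=b-sv_L(\vartheta)$. Choose $e_s$ so that
$w_s=ne_s-sv_L(\vartheta)$ satisfies $-a\leq w_s<n-a$, and put
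$\xi_s=\pi^{e_s}\Theta_s$. Then $\xi_0=1$, and $e_s\geq0$ in case
\eqref{kum}. So every element of $M=\sum_s\fO_K\xi_s$ is integral over
$\fO_K$. As $v_L(\xi_s\alpha)=b+w_s$ and $w_s\equiv sb\bmod n$, the
$\xi_s\alpha$ form a basis of $I$. Thus $\xi\mapsto\xi\alpha$ is a
bijection $K[G]\to L$ that takes $M$ onto $I$, and $\fA\subseteq M$.

If $\fA=M$, then $I$ is free. Conversely, suppose that
$I=\fA\xi\alpha$ with $\xi\in M$. Then $\eta\xi=1$ for some
$\eta\in\fA$. Since $\xi$ is integral, $\xi\in\fO_K[\eta]\subseteq\fA$.
Hence $I=\fA\alpha$ and $\fA=M$. So $I$ is free if and only if
$\xi_sI\subseteq I$ for all $s$.

The elements $\pi^{e+e_{s'}}\vartheta^{n-1-s'}$ form another basis of
$I$. Applying $\xi_s$ to one of them gives $\binom{n-1-s'}{s}$ times an
element of valuation $b+w_s+w_{s'}>b-a-n$. The result lies outside $I$
exactly when $w_s+w_{s'}<-a$ and the binomial coefficient is prime to
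$p$. By Lucas' Theorem the latter means $s\perp s'$. Now put $j=-w_s$
and $k=-w_{s'}$.
\end{proof}

\begin{rem}
By \cite[Thm.~3.1(ii)]{BCE18}, the same condition decides freeness in
any extension of degree $n$ that has a Galois scaffold of precision at
least $2n-1$ and ramification numbers $b_i\equiv b\bmod p^i$. Our
theorems therefore apply to those extensions too, whatever the Galois
group. For fixed $m$ the condition is an integer program in $2m+4$
unknowns, so it can be decided in polynomial time \cite{Len83}.
\end{rem}

For $\fO_L$ we have $a=b$, and the condition can be restated as a
property of multiplication by $p$ mod $b$. Let
$\bT_b=b^{-1}\bZ/\bZ$, and let $\fr x\in[0,1)$ denote the fractional
part of $x$. A {\em triple} will mean an ordered triple of nonzero
elements of $\bR/\bZ$ with sum zero. Its fractional parts add up to $1$
or $2$, and we call it {\em low} or {\em high} accordingly. Negation
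exchanges the two types. Let $g$ be the inverse of $p$ mod $b$. Let
$\nu$ be the largest integer for which there is a high triple $\tau$ in
$\bT_b$ with $g\tau,\ldots,g^\nu\tau$ all low, taking $\nu=0$ if
$b\leq2$.

\begin{lem}\label{runs}
If $\fO_L$ is free, then $\nu<m$. The converse holds if $b<p$.
\end{lem}

\begin{proof}
Apply Lemma \ref{digits} with $a=b$. Since $s_b=n-1$, and $s_k\neq0$
for $1\leq k\leq b$, we need only consider $j,k<b$. The pairs with
$j+k>b$ then correspond to the high triples $\tau=(j,k,-j-k)/b$. Let
$j_i$, $k_i$ be the least positive residues of $g^ij$, $g^ik$ mod $b$,
and let $l_i=j_i+k_i-b$. Then $0<|l_i|<b$, and $g^i\tau$ is low exactly
when $l_i<0$.

The integers $d_i=(pj_{i+1}-j_i)/b$ lie in $[0,p-1]$ and satisfy
$b\sum_{i<m}d_ip^i=nj_m-j$. So they are the digits of $s_j$. The $i$th
digits of $s_j$ and $s_k$ therefore have sum
\begin{equation}\label{digitsum}
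p-1+(pl_{i+1}-l_i)/b.
\end{equation}
If $l_{i+1}<0$, this integer is less than $p$. If $l_{i+1}>0$ and
$b<p$, it is greater than $p-1$. Both assertions follow.
\end{proof}

\begin{exmp}
Let $b=5$ and $p\equiv\pm2\bmod5$, with $p>5$. Up to order, the triples
have numerators $(1,1,3)$, $(2,2,1)$, $(4,4,2)$, $(3,3,4)$. They form
one cycle of types low, low, high, high. So $\nu=2$, and $\fO_L$ is
free exactly when $m\geq3$, although $p$ has order $4$ mod $b$.
\end{exmp}

The next lemma is the main tool. It shows that one auxiliary prime
factor of $b$ turns freeness into a question about lattice points in a
small box. Suppose that
\begin{equation}\label{data}
\begin{gathered}
A,q\mbox{ are primes},\quad q\geq11,\quad A\nmid q-1,\quad q\nmid B,\\
g\mbox{ is a primitive root mod }q,\quad g^A\equiv1\bmod B,\\
b=qB,\quad m=A(q-1)-1,\quad p>b,\quad pg\equiv1\bmod b.
\end{gathered}
\end{equation}
For $x\in\bT_B$ and $i\in\bZ/A\bZ$, put $x_i=g^ix$. For $x,y\in\bT_B$,
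put
$$\mu(x,y)=\#\{(i,c)\in\bZ/A\bZ\times\bF_q^\times:
\fr{x_i-c/q}<\fr{y_i}\}.$$

\begin{lem}\label{box}
Assume \eqref{data}. Then $\fO_L$ fails to be free if and only if
$\mu(x,y)=1$ for some $x,y\in\bT_B$. For any such pair,
$0<q\fr{y_i}<3$ for all $i$, and $q\fr{y_i}<2$ for all $i$ with at most
one exception.
\end{lem}

\begin{proof}
We have $g^{m+1}\equiv1\bmod b$. So by Lemma \ref{runs}, $\fO_L$ fails
to be free if and only if there is a triple $\tau$ in $\bT_b$ such that
exactly one of $\tau,g\tau,\ldots,g^m\tau$ is high. Write
$\tau=\tau'+\tau''$, with entries in $\bT_B$ and $\bT_q$ respectively.
By the Chinese Remainder Theorem, these $m+1$ triples are the
$g^i\tau'+c\tau''$ with $i\in\bZ/A\bZ$ and $c\in\bF_q^\times$.

If $\tau''=0$, the number of high ones is divisible by $q-1$. Suppose
that no entry of $\tau''$ is zero, and fix $i$. As $c$ varies, each
entry runs through $q-1$ distinct points of a coset of $\bT_q$. So the
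$3(q-1)$ fractional parts add up to at least $3(q-1)(q-2)/2q>q$, and at
least two of these $q-1$ triples are high.

In the remaining case we may permute the entries and replace $\tau$ by
a member of its orbit, so that $\tau=(-x+1/q,\;y,\;x-y-1/q)$. Every
pair $x,y\in\bT_B$ with $y\neq0$ gives a triple of this form. The triple
indexed by $(i,c)$ is high when $\fr{-x_i+c/q}+\fr{y_i}>1$. So the
number of high ones is $\mu(x,y)$. Since $\mu(x,0)=0$, this proves the
first statement, and shows that all $y_i\neq0$ when $\mu(x,y)=1$.

Finally, $[0,\fr{y_i})$ contains at least $\lfloor q\fr{y_i}\rfloor$ of
the points $\fr{x_i-c/q}$ with $c\in\bF_q$. So $i$ contributes at least
$\lfloor q\fr{y_i}\rfloor-1$ to $\mu(x,y)$.
\end{proof}

Two more lemmas are needed for Theorem \ref{main}. The first makes the
clique problem invariant under a cyclic shift, by the method of
Codenotti, Gerace and Vigna \cite{CGV98}. Let $\Gamma$ be a graph on
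$\{1,\ldots,V\}$. Put
$$a_v=v+(3V^2+1)v^2+(3V^2+1)^2v^3,\qquad
D=\{a_u-a_v:uv\mbox{ is an edge of }\Gamma\}.$$
For $A>10a_V$, let $\Gamma_A$ be the graph on $\bZ/A\bZ$ in which two
vertices are adjacent when their difference is congruent to an element
of $D$.

\begin{lem}\label{graph}
The largest cliques of $\Gamma$ and $\Gamma_A$ have the same size.
\end{lem}

\begin{proof}
The map $v\mapsto a_v$ takes cliques to cliques. For the converse, note
that $a_u+a_v+a_w$ determines the first three power sums of $u,v,w$,
and hence the multiset $\{u,v,w\}$. In particular, a nonzero difference
$a_u-a_v$ determines $(u,v)$.

Translate a clique of $\Gamma_A$ so that it contains $0$. Its other
members are differences $a_u-a_v\in D$. Two of them, given by $(u,v)$
and $(u',v')$, differ by some $a_{u''}-a_{v''}\in D$. This relation
holds in $\bZ$, so $\{u,v',v''\}=\{v,u',u''\}$. If $u\neq u'$ and
$v\neq v'$, then $u=u''=v'$ occurs at least twice on the left and only
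once on the right. So any two of the pairs agree in one coordinate,
and therefore they all agree in the same coordinate. Say they are
$(u,v_1),(u,v_2),\ldots$. Then $a_{v_i}-a_{v_j}\in D$ for $i\neq j$,
and $u,v_1,v_2,\ldots$ is a clique of $\Gamma$. The other case is
symmetric.
\end{proof}

The second lemma lets us approximate a given shift-invariant lattice by
one that comes from a pair $(B,g)$. Let $R=\bZ[T]/(T^A-1)$. We identify
$f=\sum f_iT^i\in R\otimes\bR$ with its vector of coefficients, and put
$\|f\|=\sum|f_i|$. This norm is submultiplicative, and
$|(fz)_i|\leq\|f\|\max_l|z_l|$.

\begin{lem}\label{cyclic}
There is an absolute constant $A_0\geq20$ with the following property.
Let $A\geq A_0$ and $q\in[A^{16},2A^{16}]$ be primes, and let
$\Phi\in R\otimes\bQ$ satisfy $\|\Phi-2\|\leq1$. Form $h\in R$ by
rounding down the coefficients of $q\Phi^{-1}$ and adding independent,
uniformly distributed elements of $\{1,\ldots,A^6\}$. Then $h$ is
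invertible in $R\otimes\bQ$, with
$$\|h\|\leq2q,\qquad\|qh^{-1}-\Phi\|\leq A^{-8}.$$
With probability at least $1/2$, the additive group of $R/hR$ is cyclic
of order prime to $q$.
\end{lem}

\begin{proof}
We have $\|\Phi\|\leq3$, $\|\Phi^{-1}\|\leq1$, and $h=q\Phi^{-1}+e$
with $\|e\|\leq A^7$. So $\|h\|\leq2q$, and
$qh^{-1}=\Phi(1+\Phi e/q)^{-1}$ is within $18A^7/q\leq A^{-8}$ of
$\Phi$.

Call a prime $r$ {\em bad} if $\gcd(h,T^A-1)$ has degree at least $2$
in $\bF_r[T]$. The finite group $R/hR$ is cyclic when there is no bad
prime. Below, $o(1)$ refers to $A\to\infty$, uniformly in $q$ and
$\Phi$.

Consider first the primes $r\leq A^4$. A given monic polynomial of
degree $f\leq A$ divides $h$ mod $r$ with probability at most
$(r^{-1}+A^{-6})^f\leq1.1\,r^{-f}$, because divisibility determines the
lowest $f$ coefficients mod $r$ from the others. So $r=A$ is bad with
probability $o(1)$. The primes $r\equiv1\bmod A$ have the form $2jA+1$,
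and together they contribute at most
$$1.1\binom A2\sum_{j\geq1}(2jA)^{-2}<\frac14.$$
If $r$ has order $f\geq2$ mod $A$, then $(T^A-1)/(T-1)$ has $(A-1)/f$
irreducible factors mod $r$, each of degree $f$. So $r$ is bad with
probability at most $1.1\,t_r$, where $t_r=A/(fr^f)$. Since $A$ divides
$(r^f-1)/(r-1)$, we have
$$t_r\leq\frac1{f(r-1)}\leq\frac{\log r}{(r-1)\log A}.$$
Fix $F\geq4$. By Mertens' estimate, the $r\leq A^{2/F}$ contribute at
most $2/F+o(1)$ to $\sum t_r$. The larger $r$ with $f>F$ have
$t_r\leq r^{-2}$, and contribute $o(1)$. The larger $r$ with $f\leq F$
lie in at most $F^2$ classes mod $A$. In each class at most one is less
than $A$, and it has $t_r\leq1/(r-1)=o(1)$. The others contribute at
most $\sum_jA/(jA)^2=o(1)$. As $F$ is arbitrary, $\sum t_r=o(1)$.

Now consider $r>A^4$. If $r$ is bad, then $h$ vanishes at two distinct
$A$th roots of unity in $\overline{\bF}_r$. So $r$ divides the integer
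$$\Delta=\prod_{\substack{i,i'\bmod A\\ i\neq i'}}
\bigl(h(\zeta_A^i)-h(\zeta_A^{i'})\bigr),$$
which does not involve $h_0$. Each factor is a nonconstant linear
function of $h_1$, so $\Delta=0$ with probability at most $A^{-4}$. Fix
$h_1,\ldots,h_{A-1}$ with $\Delta\neq0$. Since
$|\Delta|\leq(4q)^{A^2}$, there are $O(A^2\log A)$ candidates for $r$.
Each of them can be bad only if $h_0$ lies in one of at most $A$
classes mod $r$, which has probability at most $2A^{-3}$. So these
primes contribute $o(1)$.

Likewise, $q$ divides $|R/hR|$ with probability at most
$A(q^{-1}+A^{-6})$. The total probability of failure is at most
$1/4+o(1)$.
\end{proof}

\section{Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{digits}, a pair $(j,k)$ certifies that $\fO_L$ is not
free, so the problem is in coNP. For hardness we start from the
NP-complete problem \cite{Kar72} of deciding whether a graph $\Gamma$
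on $V$ vertices has a clique of size $\kappa$. We may assume that
$\Gamma$ has an edge and that $3\leq\kappa\leq V$. We first construct
data \eqref{data}, then prove that $\fO_L$ fails to be free exactly
when the clique exists, and lastly explain how to find $p$.

{\em The construction.} Take a prime $A>\max(A_0,10a_V)$, and a prime
$q\in[A^{16},2A^{16}]$ with $q\not\equiv1\bmod A$. If $A_0$ is large
enough then $q$ exists, since the interval contains more than
$A^{15}+1$ primes. For $d\in\bZ/A\bZ$, put $\gamma_d=0$ if $d=0$,
$\gamma_d=-1$ if $d\in D$, and $\gamma_d=A$ otherwise. Let
$$\eps=\frac1{A^4+1/4},\qquad\lambda=(\kappa-\tfrac32)\eps,\qquad
\Phi=2+\lambda+\eps\sum_d\gamma_dT^d.$$
Then $A^4\eps=1-\eps/4$ and $\|\Phi-2\|<A^{-2}$.

Sample $h$ as in Lemma \ref{cyclic} until $R/hR$ is cyclic of order $B$
prime to $q$. Then $R/hR=\bZ/B\bZ$ as a ring. Choose $g$ to be a
primitive root mod $q$ that is congruent mod $B$ to the image of
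$T^{-1}$. The test for cyclicity and the computation of $B$ and $g$
take polynomial time, by means of the Smith normal form \cite{KB79}.
Let $b$, $m$ and $p$ be as in \eqref{data}.

If $f\in h^{-1}R$, then $Bf$ and $(T^{-1}-g)f$ lie in $R$. So
$f_i\equiv g^if_0\bmod\bZ$, and $f\mapsto f_0$ embeds $h^{-1}R/R$ in
$\bT_B$. Both groups have order $B$. Therefore $h^{-1}R$ is the set of
all real lifts of the vectors $(x_i)$ with $x\in\bT_B$. Put
$\Psi=qh^{-1}$. For $S\subseteq\bZ/A\bZ$ write $1_S=\sum_{l\in S}T^l$.
Then
\begin{equation}\label{field}
\bigl|(\Psi1_S)_i-(2+\lambda)(1_S)_i-\eps E_i\bigr|\leq A^{-8}<\eps/8,
\qquad\mbox{where }E_i=\sum_{l\in S}\gamma_{i-l}.
\end{equation}

{\em If $\fO_L$ is not free, there is a clique.} Take $y$ from Lemma
\ref{box} and put $Y_i=q\fr{y_i}$. Then $Y=\Psi z$ with $z\in R$. Since
$\|\Psi-2\|<2A^{-2}$ and $0<Y_i<3$, we get first $\max|z_i|\leq1$, and
then $z_i\in\{0,1\}$ for all $i$. So $z=1_S$ with $S$ nonempty. If
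$S=\{l\}$, then \eqref{field} gives $Y_{l+d}<0$ for $d\in D$. Hence
$|S|\geq2$.

With at most one exception, each $i\in S$ has $Y_i<2$. For such $i$,
\eqref{field} shows that the integer $E_i$ is at most $-(\kappa-1)$.
A single term equal to $A$ would make $E_i$ positive. So $i$ is
adjacent to every other member of $S$, and $|S|-1=-E_i\geq\kappa-1$.
Every pair in $S$ contains such an $i$. Thus $S$ is a clique of
$\Gamma_A$ of size at least $\kappa$, and Lemma \ref{graph} applies.

{\em If there is a clique, $\fO_L$ is not free.} Let $S$ be a largest
clique of $\Gamma_A$, translated to contain $0$. Then
$\kappa\leq|S|\leq V<A/10$, and we may regard $S$ as a set of integers
in $(-a_V,a_V)$. Put
$$i_0=\max S,\qquad l'=i_0+\max D,\qquad l=l'+1.$$
In $\Gamma_A$, neither $l$ nor $l'$ belongs to $S$. The vertex $l$ has
no neighbor in $S$, and the only neighbor of $l'$ in $S$ is $i_0$. Let
$$Y=\Psi1_S,\qquad X=\Psi\cdot\bigl((A^3-1)T^l+T^{l'}\bigr),$$
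and let $x,y\in\bT_B$ be the elements whose vectors lift to $X/q$ and
$Y/q$. Write $\approx$ for equality up to an error less than $\eps/8$.
Since $A^3\cdot A^{-8}<\eps/8$, we have
$$X_i\approx(A^3-1)\Phi_{i-l}+\Phi_{i-l'}.$$
For $i\in S$, \eqref{field} gives
$Y_i\approx2-(|S|-\kappa+\frac12)\eps$. Any $i\notin S$ has a
non-neighbor in $S$, so that $1\leq E_i\leq A|S|$ and $0<Y_i<A^{-2}$.
In particular $Y_i=q\fr{y_i}$ for all $i$. Hence the contribution of
$i$ to $\mu(x,y)$ is the number of integers in $(X_i-Y_i,X_i]$ that are
not divisible by $q$. There are three cases.

If $i\in S$ and $i\neq i_0$, then $X_i\approx A^4\eps=1-\eps/4$. So
$1-3\eps/8<X_i<1$, while $Y_i<2-3\eps/8$. The only integer in the
interval is $0$, and the contribution is $0$.

If $i=i_0$, then $X_i\approx1-(A+\frac54)\eps$. So $0<X_i<1$ and
$-2<X_i-Y_i<-1$. The integers in the interval are $0$ and $-1$, and the
contribution is $1$.

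If $i\notin S$, then for some $\gamma,\gamma'\in\{-1,A\}$ we have
$$X_i\approx\begin{cases}
(A^3-1)\gamma\eps+\gamma'\eps&\mbox{if }i\neq l,l',\\
(A^3-1)\gamma\eps+2+\lambda&\mbox{if }i=l',\\
(A^3-1)(2+\lambda)+\gamma'\eps&\mbox{if }i=l.
\end{cases}$$
Here $(A^3-1)A\eps=1-(A+\frac14)\eps$ and
$\frac32\eps\leq\lambda<A\eps/10$. It follows that $1/2<\fr{X_i}<1$ in
the first two lines, and $1/(2A)<\fr{X_i}<1/2$ in the third. So
$\fr{X_i}>Y_i$, and the interval contains no integer.

Altogether $\mu(x,y)=1$, and $\fO_L$ is not free by Lemma \ref{box}.

{\em Finding $p$.} Any prime $p>b$ with $pg\equiv1\bmod b$ will do, but
$b$ is exponentially large, and we must allow for exceptional moduli.
We use the following result of Alford, Granville and Pomerance
\cite[(0.3) and \S2]{AGP94}. There is a constant $C$ such that for each
large $Z$ there is a set of at most $C$ integers, all greater than
$\log Z$, with this property: if $b\leq Z^{1/3}$ is divisible by none
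of them, then every invertible class mod $b$ contains a proportion at
least $1/(2\varphi(b))$ of the primes up to $Z$.

We run the construction $C+1$ times. At each stage let $P$ be the
product of the values of $b$ already obtained. Choose $A$ at random
among the first $2\lceil\log_2P\rceil+1$ admissible primes. With
probability at least $1/2$ we have $A\nmid\varphi(P)$. In that event
$g\equiv1$ mod $\gcd(B,P)$, so $\gcd(B,P)$ divides the nonzero integer
$h(1)$. Hence $\gcd(b,P)\leq2q^2$. Repeat the stage until this
inequality holds. As the number of stages is bounded, all the numbers
$A$, $q$ and $\log b$ are polynomially bounded in $V$.

Now take a large $Z$ of polynomial length, with $\log Z>2q^2$ and
$Z\geq b^3$ for all $C+1$ sets of data. Each exceptional integer then
divides at most one of the values of $b$, so one of these values is
divisible by none. For each set of data in turn, pick a random integer
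$p\in(b,Z]$ with $pg\equiv1\bmod b$ and test it for primality
\cite{AKS04}. After an expected $O(\log Z)$ rounds we find a prime, and
we output the corresponding $(p,p^m,b)$. This has polynomial length,
since $m<Aq$, and every possible output is correct.

Finally, suppose that freeness has certificates that can be checked in
polynomial time. A short halting run of the reduction, together with a
certificate for its output, then certifies that $\Gamma$ has no clique
of size $\kappa$. So ${\rm NP}={\rm coNP}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lists}]
For existence we use a theorem of Lawrence \cite[Thm.~1]{Law91}, much
as Borisov \cite{Bor98} does for toric singularities. It states that if
$U$ is an open subset of a torus, then there are finitely many closed
subgroups $M_1,\ldots,M_t$ disjoint from $U$ such that every subgroup
disjoint from $U$ lies in one of them.

Let $\bT=(\bR/\bZ)^{m+1}$. Let $U\subset\bT\times\bT$ be the open set
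of $(x,y)$ for which $(x_i,y_i,-x_i-y_i)$ is a high triple when $i=0$
and a low triple when $1\leq i\leq m$. Let $H\subset\bT$ be the group
generated by $(p^m,\ldots,p,1)/b$. For $b<p$, Lemma \ref{runs} says
that $\fO_L$ is free if and only if $H\times H$ is disjoint from $U$.
This holds if and only if $H$ lies in one of the closed subgroups
$$H_i=\{x\in\bT:(x,0)\in M_i\mbox{ and }(0,x)\in M_i\},$$
which depend only on $m$. Each $H_i$ is the common kernel of finitely
many characters. The character $x\mapsto\sum f_jx_j$ vanishes on $H$
exactly when $b\mid\sum f_jp^{m-j}$. This gives the sets $F_i$.

We turn to the lower bound. Let $A$ be a large prime, and let $q$ be a
prime with $7\sqrt A\leq q\leq14\sqrt A$, so that $11\leq q<A/4$. Put
$m=A(q-1)-1$. Let $\mathcal P$ be the set of primes $r<2^{A-1}$ with
$r\equiv1\bmod A$. By the Siegel--Walfisz Theorem,
$|\mathcal P|\geq2^{A/2}$. Fix a primitive root mod $q$, and fix an
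element of order $A$ mod each $r\in\mathcal P$. For any product $B$ of
distinct primes of $\mathcal P$, these choices determine $g$ mod $qB$,
and Dirichlet's Theorem provides $p$ as in \eqref{data}.

We claim first that $\fO_L$ is free when $B=r$ is prime. If not, Lemma
\ref{box} gives $y$ such that the integers $n_i=r\fr{y_i}$ lie in
$(0,3r/q)$. They are not all equal, so
$\delta=\sum n_i\zeta_A^i\neq0$. Moreover $r$ divides
$(1-g\zeta_A)\delta$. Now $r$ splits completely in $\bQ(\zeta_A)$, and
$1-g\zeta_A$ lies in only one of the primes above it. So $r^{A-2}$
divides the norm of $\delta$. By Parseval's identity, the mean square
of the absolute values of the conjugates of $\delta$ is at most
$$\frac A{A-1}\sum n_i^2<\frac{9A^2r^2}{(A-1)q^2}\leq\frac{r^2}4.$$
Thus $r^{A-2}<(r/2)^{A-1}$, contrary to $r<2^{A-1}$.

We claim next that $\fO_L$ is not free when $B$ has $4A$ prime factors.
Let $\Lambda\subset\bQ^A$ be the group of all lifts of the vectors
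$(x_i)$ with $x\in\bT_B$. It is stable under the cyclic shift. Since
$B>A^{4A}>(8A^3)^A$, the pigeonhole principle gives a nonzero
$f\in\Lambda$ with all $|f_i|<1/(8A^3)$. As
$\sum_{i<A}g^i\equiv0\bmod B$, the sum of the $f_i$ is an integer, and
so it is zero. The hyperplane of vectors with sum zero is irreducible
over $\bQ$ under the shift, so the shifts of $f$ span it. Hence every
point of this hyperplane is within $1/(16A^2)$, in each coordinate, of
a point of $\Lambda$. Choose $x$ and $y$ by approximating in this way
the points
$$\Bigl(\frac1q+\frac1{2A},\;-\frac1q-\frac1{4A},\;
\frac{-1}{4A(A-2)},\ldots,\frac{-1}{4A(A-2)}\Bigr),\qquad
\Bigl(\frac1A-1,\;\frac1A,\ldots,\frac1A\Bigr).$$
Then $\fr{x_0-1/q}<\fr{y_0}$. For every other pair $(i,c)$ we have
$\fr{x_i-c/q}>1/q-1/(2A)>\fr{y_i}$. So $\mu(x,y)=1$, and the claim
follows from Lemma \ref{box}.

Let $F_1,\ldots,F_t$ be a divisibility criterion for $m$. By the first
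claim, the data attached to each $r\in\mathcal P$ satisfy some $F_i$.
The residues of $p$ mod $q$ and mod $r$ do not depend on $B$, as long
as $r\mid B$. So if $4A$ primes $r$ satisfied the same $F_i$, then
their product would satisfy it too, contrary to the second claim.
Therefore $t\geq2^{A/2}/4A$. Since $m<14A^{3/2}$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}]
Freeness depends only on $h$ mod $n$, so Lemma \ref{digits} puts the
problem in coNP. It is NP-complete to decide whether given integers
$c_1,\ldots,c_r$ have a nonempty subfamily with sum zero: append the
negative of the target to an instance of the subset sum problem
\cite{Kar72}. Take the least $f,w\geq1$ with $p^f>\sum|c_i|$ and
$p^w>rp^f$. Put
$$\ell=rw+1,\qquad e=(r+2)w,\qquad d=e+\ell.$$
Let $u_2<p^{\ell+1}$ have the digit $p-2$ in positions
$w,2w,\ldots,rw$, and the digit $p-1$ in all other positions from $0$
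to $\ell$. Let $v_2=1$. Let $c_i'$ be the least nonnegative residue of
$c_i$ mod $p^f$, and put
$$u_3=(p^f-1)p^{rw},\qquad v_3=\sum_ic_i'p^{(r-i)w}.$$
These four integers are less than $p^e$. Define
$$\beta_0=1,\quad\beta_1=p^e-1,\quad\beta_2=u_2+v_2p^d,\quad
\beta_3=u_3+v_3p^d,\quad\beta=\sum_{i=0}^3\beta_ip^{3di}.$$
Take $n=p^{12d}$, $a=p^d$, $b\equiv-\beta^{-1}\bmod n$ and $h=b-a$.

For $1\leq j\leq a$ we have $j\beta_i<p^{3d}$, so $s_j=j\beta$. Hence,
for $1\leq j,k\leq a$, we have $s_j\perp s_k$ if and only if
$j\beta_i\perp k\beta_i$ for $0\leq i\leq3$. Suppose $j+k>a$, and
consider these four conditions in turn.

The condition for $i=0$ holds exactly when one of the two integers, say
$j$, equals $p^d$ and the other is smaller. The condition for $i=1$
then says that $k(p^e-1)<p^d$. As $e>\ell$, this means $k\leq p^\ell$.
Given this, $ku_i$ and $kv_i$ are less than $p^d$ for $i=2,3$, and the
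last two conditions reduce to $u_i\perp kv_i$. For $i=2$ this says that
$k=\sum_{t=1}^rx_tp^{tw}$ with all $x_t\in\{0,1\}$. The coefficient of
$p^{rw}$ in the base $p^w$ expansion of $kv_3$ is then $\sum x_tc_t'$.
So the condition for $i=3$ says that $p^f$ divides $\sum x_tc_t$, that
is, $\sum x_tc_t=0$. Since $k\geq1$, Lemma \ref{digits} shows that
$\fP_L^h$ fails to be free exactly when a nonempty subfamily has sum
zero.
\end{proof}

We end with a geometric reading of Lemma \ref{runs}. Orbits of
multiplication by $p$ mod $b$ are known to describe the $p$-torsion of
Fermat Jacobians; see \cite{PU20}. For $m=1$, the following statement
identifies the condition of Bertrandias and Ferton with the ordinarity
of a Fermat curve.

\begin{cor}
Let $b<p$, and let $\mathcal C$ be the Cartier operator on the regular
differentials of the Fermat curve $u^b+v^b=1$ over $\bF_p$. Then
$\fO_L$ is free if and only if $\mathcal C^{m-1}$ and $\mathcal C^m$
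have the same rank. Deciding this equality of ranks from $p$, $p^m$ and
$b$ is therefore {\rm coNP}-complete under zero-error randomized
reductions.
\end{cor}

\begin{proof}
The forms $\omega_{j,k}=u^{j-1}v^{k-b}\,du$ with $j,k\geq1$ and $j+k<b$
are a basis, indexed by the low triples. Write $pj'-j=bd$ and
$pk'-k=bd'$ with $0<j',k'<b$. Since
$v^{k-b}=v^{p(k'-b)}(1-u^b)^{p-1-d'}$, we have
$$\mathcal C\omega_{j,k}=\pm\binom{p-1-d'}d\,u^{j'-1}v^{k'-b}\,du.$$
By \eqref{digitsum}, this is nonzero exactly when $j'+k'<b$. So the
rank of $\mathcal C^i$ is the number of triples $\tau$ for which
$\tau,g\tau,\ldots,g^i\tau$ are all low. The ranks for $i=m-1$ and
$i=m$ differ exactly when some $m$ consecutive low triples are followed
by a high one. As orbits are periodic, this means $\nu\geq m$.
\end{proof}

\end{document}
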